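\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Zb}{\overline{Z}_3}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\df}{\mathrm{d}}

\title[The function field $Z_3$ via a nodal cubic]{Weierstrass semigroups and automorphism group of the maximal function field $Z_3$ via a nodal cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $q$ a power of $3$, Beelen, Montanucci and Vicino determined all Weierstrass semigroups and all automorphisms of the $\F_{q^2}$-maximal function field $Z_3$ of genus $q(q-1)/6$. We give a short and elementary proof of these results. At every affine place, $Z_3$ agrees up to order $q$ with a nodal cubic. This reduces the computation of the gaps to a single linear equation and gives one formula for all affine places, rational or not. The automorphism group then follows by comparing five coefficients.
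\end{abstract}

\maketitle

\section{Introduction}

A function field of genus $g$ over $\F_{q^2}$ has at most $q^2+1+2qg$ rational places, and it is said to be maximal when it has exactly that many. The largest genus of a maximal function field is $q(q-1)/2$, and only the Hermitian function field has it \cite{I,RS}. The next value is $\lfloor (q-1)^2/4\rfloor$, see \cite{FGT}, and for $q\ge7$ the third is $\lfloor (q^2-q+4)/6\rfloor$, see \cite{KT}. In characteristic three this last value is the genus of
\begin{equation}\label{eq:Z3}
Z_3=\F_{q^2}(x,y),\qquad x^q+x+p(y)^2=0,\qquad p(y):=y+y^3+\cdots+y^{q/3}.
\end{equation}
It was recently shown that the third largest genus determines the function field, in \cite{BMN} for characteristic three and in \cite{MW} for all $q\ge 27$.

Beelen, Montanucci and Vicino studied the function fields with this genus in \cite{BMV1,BMV2,BMV3}, one paper for each residue of $q$ modulo $3$. The main result of \cite{BMV3} describes the Weierstrass semigroup $H(P)$ at every place $P$ of $Z_3$, together with the automorphism group. Its proof uses three recursively defined families of polynomials and three recursively defined families of functions, and it treats six kinds of places separately.

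Here we prove the whole of that result without these families. The point is that, after an affine change of coordinates depending on $P\neq P_\infty$, the generators of $Z_3$ are congruent to $w^2$ and $w^3-w$ modulo the $q$-th power of a local parameter. These polynomials parametrize a nodal cubic, and they generate the ring of all polynomials $\phi(w)$ with $\phi(1)=\phi(-1)$. Finding a function with prescribed valuation at $P$ thus means solving one linear equation, and a binomial solves it. We use only basic theory of function fields. In particular, we do not need the maximality of $Z_3$, results on numerical semigroups, or structure theorems for automorphism groups.

Several ingredients are taken from \cite{BMV3}: the expansion of $x$ and $y$ up to order $q$, the element $\gamma$ of Definition \ref{def:d}, and the use of differentials $F_P^jf\,\df y$ to produce gaps. There $F_P$ comes from the Fundamental Equation of maximal curves \cite{FGT}, whereas we write it down. Our Proposition \ref{prop:cubic} reflects the classical fact that the smooth points of a nodal cubic form a multiplicative group \cite[Proposition III.2.5]{Si}. Our cubic is a plane section of a cubic surface containing the curve. That surface is used in \cite{BMN}, and rational hyperplane sections of such surfaces are used in \cite{MW}, in both cases to classify maximal curves. That all automorphisms of $Z_3$ lift to the Hermitian function field for $q\ge9$ also follows from the general rigidity result \cite[Theorem B]{MW}. Our proofs rely on none of these results.

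Section \ref{sec:prelim} contains the basic facts on $Z_3$, the semigroup at infinity and the functions we need. In Section \ref{sec:gaps} we prove the gap formula and read off the other semigroups. Section \ref{sec:aut} deals with automorphisms. In the numbering of the arXiv version of \cite{BMV3}, Theorem 2.3 is our Theorem \ref{thm:infty}; Theorems 2.4, 2.5 and 3.1 are our Theorem \ref{thm:rational}; Theorems 3.2 and 3.4 are our Theorem \ref{thm:nonrational}; and Proposition 4.4 is our Theorem \ref{thm:aut}.

\section{Preliminary results}\label{sec:prelim}

Throughout, $q=3^t$ with $t\ge1$ and $m:=q/3$. We write $\Fb$ for the algebraic closure of $\F_{q^2}$ and work with the places of $\Zb:=\Fb Z_3$. ``Rational'' means $\F_{q^2}$-rational, and $G(P)$ is the set of gaps of $H(P)$. We use two standard consequences of the Riemann--Roch theorem. First, $|G(P)|$ equals the genus \cite[Theorem 1.6.8]{St}. Second, $v_P(\omega)+1\in G(P)$ for every nonzero holomorphic differential $\omega$ \cite[Corollary 14.2.5]{VS}.

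\subsection{Basic properties of $Z_3$}

The polynomial $p$ is additive and satisfies
\begin{equation}\label{eq:p}
p(s^3-s)=p(s)^3-p(s)=s^q-s.
\end{equation}
In the Hermitian function field $\Fb(u,v)$, $u^q+u=v^{q+1}$, the functions $u$ and $v$ have a single pole $Q_\infty$, of orders $q+1$ and $q$ \cite[Lemma 6.4.4]{St}. The functions $x=-(u+v^2)$ and $y=v^3-v$ satisfy \eqref{eq:Z3}. The two steps of the tower $\Fb(y)\subseteq\Fb(x,y)\subseteq\Fb(u,v)$ have degrees at most $q$ and $3$, while $y$ has pole divisor $3qQ_\infty$. So the degrees are exactly $q$ and $3$, we may identify $\Zb$ with $\Fb(x,y)$, and $Q_\infty$ is totally ramified over the unique pole $P_\infty$ of $y$ in $\Zb$. Put
\[
z:=y^2+x^3-x^2+x=-u^3+uv^2-u^2-u.
\]
Dividing the pole orders at $Q_\infty$ by $3$, we get
\begin{equation}\label{eq:poles}
(x)_\infty=2mP_\infty,\qquad (y)_\infty=3mP_\infty,\qquad (z)_\infty=(q+1)P_\infty.
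\end{equation}
The partial derivative of $x^q+x+p(y)^2$ with respect to $x$ is $1$. Hence the places other than $P_\infty$ correspond to the solutions $(a,b)\in\Fb^2$ of \eqref{eq:Z3}, and $y-b$ is a local parameter at the place $P_{(a,b)}$.

\begin{lemma}\label{lem:dy}
We have $(\df y)=(m-1)(q+2)P_\infty$. Consequently $\Zb$ has genus
\[
g=q(q-1)/6=1+4+7+\cdots+(q-2).
\]
\end{lemma}

\begin{proof}
Since $y-b$ is a local parameter at $P_{(a,b)}$, the divisor $(\df y)$ is a multiple of $P_\infty$. From \eqref{eq:Z3} we get $\df x=p(y)\,\df y$, and so $\df z=\big((x+1)p(y)-y\big)\df y$. At $P_\infty$ the differential $\df z$ has a pole of order $q+2$, because $3\nmid q+1$, and the factor in parentheses has a pole of order $m(q+2)$. The genus follows from $\deg(\df y)=2g-2$.
\end{proof}

\begin{lemma}\label{lem:rational}
Let $c=p(b)$. The place $P_{(a,b)}$ is rational if and only if $c^q=-c$ or $c=\pm1$.
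\end{lemma}

\begin{proof}
From $a^q+a=-c^2$ and $b^q-b=c^3-c$ we obtain
\[
a^{q^2}-a=-(c^q+c)(c^q-c),\qquad b^{q^2}-b=(c^q+c)^3-(c^q+c).
\]
Both vanish exactly when $c^q+c=0$, or when $c^q=c$ and $2c\in\F_3$.
\end{proof}

\subsection{Computation of $H(P_\infty)$}

\begin{theorem}\label{thm:infty}
We have $H(P_\infty)=\langle 2q/3,\,q,\,q+1\rangle$.
\end{theorem}

\begin{proof}
By \eqref{eq:poles}, the semigroup $S=\langle 2m,3m,q+1\rangle$ is contained in $H(P_\infty)$. For $0\le j<m$, it contains $j(q+1)+sm=j+(3j+s)m$ for $s=0$ and for all $s\ge2$. Thus $S$ has at most $3j+1$ gaps congruent to $j$ modulo $m$, and at most $1+4+\cdots+(q-2)=g$ gaps in all. Hence $S=H(P_\infty)$.
\end{proof}

\subsection{Special functions from a nodal cubic}

Fix $P=P_{(a,b)}$ and let $c:=p(b)$. In the completion of $\Zb$ at $P$, the element $T:=-\sum_{i\ge0}(y-b)^{3^i}$ is a local parameter with $T^3-T=y-b$. Define
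\[
w:=T-c,\qquad X:=-(x+a^q),\qquad Y:=y-b^q.
\]
By \eqref{eq:p} we have $w^3-w=y-b^q$ and $p(y)=T^q-w$. Equation \eqref{eq:Z3} therefore reads $X=(x-a)^q+(T^q-w)^2$. Moreover $x-a=-cT+O(T^2)$, since $\df x=p(y)\,\df y=-p(y)\,\df T$. Hence
\begin{equation}\label{eq:local}
X=w^2+(w-c^q)T^q+O(T^{2q}),\qquad Y=w^3-w.
\end{equation}
Modulo $T^q$ this is a parametrization of the nodal cubic $Y^2=X^3+X^2+X$. The equation of the cubic gives our first function.

\begin{lemma}\label{lem:F}
The function $F_P:=Y^2-X^3-X^2-X$ lies in $L((q+1)P_\infty)$. Its valuation at $P$ is $q+1$ if $P$ is rational, and $q$ otherwise.
\end{lemma}

\begin{proof}
The difference $F_P-z$ is a linear combination of $1,x,y$, so the first claim follows from \eqref{eq:poles}. With $\delta:=X-w^2$ and $Y^2=w^6+w^4+w^2$, Equation \eqref{eq:local} gives
\[
F_P=(w^2-1)\delta-\delta^2-\delta^3=(w-1)(w+1)(w-c^q)\,T^q+O(T^{2q}).
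\]
The three linear factors are $T-(c+1)$, $T-(c-1)$ and $T-(c+c^q)$. At most one of them equals $T$, and by Lemma \ref{lem:rational} one does precisely when $P$ is rational.
\end{proof}

The other functions come from the parametrization, and they depend on the following invariant.

\begin{definition}\label{def:d}
If $c\ne\pm1$, let $d=d(P)$ be the multiplicative order of $\gamma:=(c+1)/(c-1)$. If $c=\pm1$, put $d=\infty$, with the convention that $\infty$ divides no positive integer. For $n\ge1$ let
\[
A_n:=\begin{cases}\{0,1,\dots,n-1\}&\text{if } d\nmid n,\\ \{0,1,\dots,n-2\}\cup\{n\}&\text{if } d\mid n.\end{cases}
\]
\end{definition}

Note that $|A_n|=n$, that $d\ge2$, and that a finite $d$ is prime to $3$.

\begin{proposition}\label{prop:cubic}
Let $1\le n<q$ and $k\in A_n$. Then some $f\in L(nmP_\infty)$ has $v_P(f)=k$.
\end{proposition}

\begin{proof}
Let $W$ be the space of polynomials in $w$ of degree at most $n$ that take the same value at $w=1$ and $w=-1$. It has dimension $n$. The polynomials $w^{2i}(w^3-w)^j$ with $i\ge0$, $j\in\{0,1\}$ and $2i+3j\le n$ lie in $W$ and have the $n$ distinct degrees $0,2,3,\dots,n$, so they form a basis. By \eqref{eq:local} they are congruent modulo $T^q$ to the functions $X^iY^j$, which lie in $L(nmP_\infty)$ by \eqref{eq:poles}. As $k<q$, it suffices to find an element of $W$ of order $k$ in $T$.

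Put $D_i:=(c+1)^i-(c-1)^i$, with $D_0=0$. For $i\ge1$ we have $D_i=0$ if and only if $d\mid i$. Since $w=\pm1$ means $T=c\pm1$,
\[
W=\Big\{\sum_{i=0}^n\lambda_iT^i \;\Big|\; \sum_{i=0}^n\lambda_iD_i=0\Big\}.
\]
If $d\nmid n$, take $D_nT^k-D_kT^n$. If $d\mid n$, then $D_n=0\ne D_{n-1}$. In this case take $T^n$ for $k=n$, and $D_{n-1}T^k-D_kT^{n-1}$ for $k\le n-2$.
\end{proof}

\section{Weierstrass semigroups at the affine places of $\Zb$}\label{sec:gaps}

We first compute the gaps at all places $P\ne P_\infty$ at once. The two subsections then put the answer in the form given in \cite{BMV3}. For $0\le j\le m-1$ write $n_j:=q-2-3j$.

\begin{theorem}\label{thm:gaps}
Let $P\ne P_\infty$. Put $e=q+1$ if $P$ is rational and $e=q$ otherwise. Then
\[
G(P)=\{\,je+k+1 \mid 0\le j\le m-1,\ k\in A_{n_j}\}.
\]
\end{theorem}

\begin{proof}
Let $j\le m-2$ and $k\in A_{n_j}$. By Proposition \ref{prop:cubic} there is $f\in L(n_jmP_\infty)$ with $v_P(f)=k$. The function $F_P^jf$ has no pole outside $P_\infty$, and its pole order there is at most
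\[
j(q+1)+n_jm=m(q-2)+j\le m(q-2)+m-2=(m-1)(q+2).
\]
For $j=m-1$ we have $A_{n_j}=A_1=\{0\}$. Here we take $f=1$, and the pole order is again at most $(m-1)(q+2)$. In both cases $F_P^jf\,\df y$ is holomorphic with valuation $je+k$ at $P$, by Lemmas \ref{lem:dy} and \ref{lem:F}. So $je+k+1$ is a gap. These gaps are distinct because $0\le k<e$, and their number is $\sum_j n_j=g$.
\end{proof}

\subsection{Generators of $H(P)$ at the rational places}

If $P\neq P_\infty$ is rational and $c\ne\pm1$, then $c^q=-c$. This gives $\gamma^q=\gamma^{-1}$, so $d$ divides $q+1$. It follows that $d>m$ holds exactly when $d\in\{(q+1)/2,\,q+1,\,\infty\}$.

\begin{theorem}\label{thm:rational}
Let $P=P_{(a,b)}$ be rational and $d=d(P)$. Then
\[
H(P)=\begin{cases}
\langle q,\ q+1,\ q-1+j(q-2),\ d(q-2)\mid 0\le j\le d-2\rangle&\text{if } d\le m,\\
\langle q,\ q+1,\ q-1+j(q-2)\mid 0\le j\le m-1\rangle&\text{if } d>m.
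\end{cases}
\]
In particular, the second case applies if $p(b)^2=1$, and $H(P)=\langle q-1,q,q+1,2q-4\rangle$ if $p(b)=0$.
\end{theorem}

\begin{proof}
Let $1\le r\le m$. Since $n_{r-1}=q+1-3r$, we have $d\mid n_{r-1}$ if and only if $d\mid r$. By Theorem \ref{thm:gaps} with $j=r-1$, the elements of $H(P)$ in the integer interval $[(r-1)(q+1)+1,\,r(q+1)]$ form the set
\[
B_r=\{\mu_r\}\cup[r(q-2)+2,\,r(q+1)],\qquad
\mu_r:=\begin{cases}r(q-2)&\text{if } d\mid r,\\ r(q-2)+1&\text{if } d\nmid r.\end{cases}
\]
The semigroup $S$ in the statement is generated by $q$, $q+1$ and the $\mu_r$ with $r\le\min\{d,m\}$. Hence $S\subseteq H(P)$.

Conversely, $S$ contains every $\mu_r$, because $\mu_r=\mu_{r-d}+\mu_d$ for $r>d$. It also contains $B_1=\{q-1,q,q+1\}$. For $r<m$ we have $B_{r+1}\setminus\{\mu_{r+1}\}\subseteq B_r+B_1$, so by induction $S$ contains $B_1,\dots,B_m$. As $d\nmid m$, the set $B_m$ consists of $q$ consecutive integers. Since $q\in S$, all larger integers lie in $S$ too, and $S=H(P)$.

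Finally, $p(b)^2=1$ gives $d=\infty$, and $p(b)=0$ gives $d=2$. For $q=3$ the generator $2q-4$ just repeats $q-1$.
\end{proof}

\subsection{The gaps at the non-rational places}

Define
\[
G_{gen}:=\{jq+k\mid 0\le j\le m-1,\ 1\le k\le q-2-3j\}.
\]
At a non-rational place, $d$ is finite and prime to $3$. So there is a least integer $K\ge0$ with $d\mid 3K+4$.

\begin{theorem}\label{thm:nonrational}
Let $P$ be a non-rational place. If $K\ge m-1$, then $G(P)=G_{gen}$. If $K\le m-2$, then $G(P)$ is obtained from $G_{gen}$ by increasing by one each of the integers
\[
(m-K-2-\ell d)q+3K+4+3\ell d,\qquad 0\le\ell\le\lfloor (m-K-2)/d\rfloor.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:gaps}, $G(P)$ arises from $G_{gen}$ by replacing $jq+n_j$ with $jq+n_j+1$ whenever $d\mid n_j$. The positive multiples of $d$ that are congruent to $1$ modulo $3$ are the numbers $3K+4+3\ell d$ with $\ell\ge0$. Such a number is one of the $n_j$ exactly when $j=m-K-2-\ell d$ is nonnegative.
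\end{proof}

Only finitely many places have $d\le q-2$, so $G_{gen}$ is the generic set of gaps. For $q\ge9$ it contains $q+1$, which is not a gap at any rational place. The Weierstrass places are then the rational places and the non-rational places with $K\le m-2$.

\begin{remark}
The results of \cite{BMV3} are stated in terms of $\beta=c^2$ and, for $\beta\ne0,1$, two integers called the $\mathcal P$-order and the $\mathcal R$-order. These are the first indices $i$ at which certain polynomials $\mathcal P_{i+1}$ and $\mathcal R_{i+1}$, respectively, vanish at $\beta$. In our notation the formulas of \cite[Theorem 2.10]{BMV3} read
\[
\mathcal P_{i+1}(\beta)=-c^{3i}D_{3i+3},\qquad \mathcal R_{i+1}(\beta)=c^{3i-1}D_{3i+4}.
\]
So the $\mathcal P$-order is $d-1$ and the $\mathcal R$-order is $K$, and with this translation our statements are those of \cite{BMV3}. The value $K=0$, which occurs for $\beta=-1$, must be allowed in Definition 2.12 of the arXiv version, and the exponent $3K+1$ in Remark 2.14 there should be read as $3K+4$.
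\end{remark}

\section{The automorphism group}\label{sec:aut}

Equation \eqref{eq:Z3} is preserved by the group
\[
\Gamma:=\{(x,y)\mapsto(x+a,\pm y+b)\mid a^q+a=0,\ p(b)=0\},
\]
which is defined over $\F_{q^2}$. It is the semidirect product of the elementary abelian group of translations, of order $q^2/3$, with a group of order $2$. Its elements are restrictions of automorphisms of the Hermitian function field. Indeed, that field is $\Fb(x,v)$ with $x^q+x+(v^q-v)^2=0$. If $B^3-B=b$, then $B^q-B=p(b)=0$, so $(x,v)\mapsto(x+a,\pm v+B)$ is a lift.

For $q=3$ the genus is one and $\aut(\Zb)$ is infinite. For larger $q$ we apply the standard method of letting an automorphism act on small Riemann--Roch spaces.

\begin{theorem}\label{thm:aut}
If $q\ge9$, then $\aut(\Zb)=\aut(Z_3)=\Gamma$, a group of order $2q^2/3$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:gaps}, the integers $1,\dots,q-3$ are gaps at every $P\ne P_\infty$. On the other hand $2m\le q-3$ and $2m\in H(P_\infty)$. So every $\sigma\in\aut(\Zb)$ fixes $P_\infty$. By Theorem \ref{thm:infty}, the spaces $L(2mP_\infty)$ and $L(qP_\infty)$ have bases $1,x$ and $1,x,y$. Hence
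\[
\sigma(x)=\alpha x+a,\qquad \sigma(y)=\lambda y+\nu x+b,
\]
with coefficients in $\Fb$ and $\alpha\lambda\ne0$. Applying $\sigma$ to \eqref{eq:Z3} and subtracting $\alpha^q$ times \eqref{eq:Z3} gives
\[
(\alpha-\alpha^q)x+a^q+a+\big(p(\lambda y)+p(\nu x)+p(b)\big)^2-\alpha^qp(y)^2=0.
\]
The left-hand side has degree at most $2m<q=[\Zb:\Fb(y)]$ in $x$, so it is zero as a polynomial in $x$ and $y$. The coefficients of $xy$, $y$ and $1$ give in turn $\nu=0$, $p(b)=0$ and $a^q+a=0$. Since $q\ge9$, the coefficients of $y^2$ and $y^4$ give $\lambda^2=\alpha^q=\lambda^4$. Thus $\lambda=\pm1$ and $\alpha=1$, that is, $\sigma\in\Gamma$.
\end{proof}

\end{document}
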